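\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{exmp}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\Ho}{\mathcal H}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\f}{\mathfrak f}
\newcommand{\z}{\mathfrak z}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\h}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\na}{\nabla}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
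\title[Submersions from symmetric spaces]
{Semi-Riemannian submersions with totally geodesic fibres from symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the semi-Riemannian submersions with totally geodesic fibres from open subsets of symmetric spaces of arbitrary rank. The total space may be any Riemannian symmetric space, or any semisimple symmetric space of any signature. Every such submersion is assembled from projections onto factors, a quotient by Killing fields of constant length, and real forms of five exceptional types of fibration. The list is explicit for all Riemannian symmetric spaces and for all spaces with irreducible complexification. In particular, quaternionic pseudo-hyperbolic spaces and Cayley pseudo-hyperbolic planes admit no nontrivial submersions of this kind, even locally.
\end{abstract}
\maketitle

\section{Introduction and main results}

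Submersions with totally geodesic fibres are the simplest class in the theory of O'Neill \cite{one} and Gray \cite{gra}, and a main source of Einstein metrics \cite{bes}. This paper determines those whose total space is symmetric.

We begin with what is known for definite metrics. The case of spheres, and that of complex projective spaces with complex fibres, are due to Escobales \cite{esc,esco}, Ranjan \cite{ran} and Ucci \cite{ucc}. For spheres the hypothesis on the fibres was removed in \cite{gro,wilk,lw}; see \cite{rsw} for the other compact spaces of rank one. In higher rank, Ranjan \cite{ranj} asked whether on a compact simple Lie group the fibres must be cosets. Speran\c ca \cite{spe} proved this, building on Munteanu and Tapp \cite{mt}. Killing fields of constant length, which give one-dimensional fibres, are known from Wolf's work \cite{wol}; see also \cite{bn}. Murphy and Nagy \cite{mun} classified the complex Riemannian foliations of irreducible compact Hermitian symmetric spaces. The problem for general symmetric spaces is recorded as open in \cite{spe}.

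For indefinite metrics, Magid \cite{mag} treated anti-de Sitter space over a Riemannian base. B\u adi\c toiu and Ianu\c s \cite{bi} and B\u adi\c toiu \cite{bad} treated pseudo-hyperbolic spaces under conditions on the base or on the fibres. B\u adi\c toiu \cite{bad2} then settled the real pseudo-hyperbolic spaces. He also settled the (para-)complex and (para-)quaternionic ones, assuming that the fibres are submanifolds of the corresponding type. All these spaces have rank one.

Our aim is a classification with no condition on the rank, the signature or the base. It is local, so we state it for foliations. \emph{In this paper a foliation is always locally given by the fibres of a semi-Riemannian submersion with totally geodesic fibres.} It is \emph{nontrivial} if its dimension and codimension are positive. Symmetric spaces are taken simply connected.

Foliations of symmetric spaces are real analytic and can be complexified. One foliation is a \emph{real form} of another if their complexifications are locally isometric, after rescaling the metrics of the irreducible factors. A Lie algebra $\h$ of Killing fields is \emph{principal} if the scalar products of its elements are constant and define a nondegenerate form on $\h$. Its orbits form a foliation, also called principal. The following submersions, described in Section 2, are called \emph{exceptional}:
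\begin{itemize}
\item[(E1)] $S^{15}\to S^8$;
\item[(E2)] $\C P^{2n-1}\to\mathbb HP^{n-1}$, $n\geq2$;
\item[(E3)] $SO(2n)/U(n)\to S^{2n-2}$, $n\geq4$;
\item[(E4)] $SU(2n)/Sp(n)\to S^{4n-3}$, $n\geq3$;
\item[(E5)] $S^7\times S^7\to S^7$.
\end{itemize}

Our main results are the following.

\begin{theorem}\label{t:1}
Let $M$ be a semisimple symmetric space of any signature whose complexification is irreducible. Let $\mathcal F$ be a nontrivial foliation of a connected open subset of $M$. Then either $M$ is a simple Lie group and $\mathcal F$ is given by the left or the right cosets of a nondegenerate Lie subgroup, or $\mathcal F$ is a real form of one of the following$:$
\begin{itemize}
\item[(a)] a Hopf fibration $S^{2n+1}\to\C P^n$ or $S^{4n+3}\to\mathbb HP^n;$
\item[(b)] one of {\rm(E1)--(E4);}
\item[(c)] $SU(2n)/Sp(n)\to U(1)\backslash SU(2n)/Sp(n)$, $n\geq3;$
\item[(d)] $SU(2n)/Sp(n)\to\C P^{2n-2}$, $n\geq3$.
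\end{itemize}
\end{theorem}

\begin{theorem}\label{t:2}
Let $M$ be a symmetric space which is semisimple or Riemannian, and let $\V$ be the tangent distribution of a foliation of a connected open subset. After complexification there are orthogonal decompositions
$$M=M_0\times M_1\times\dots\times M_k,\qquad \V=\V_\h\oplus\V_1\oplus\dots\oplus\V_k$$
with the following properties$:$
\begin{itemize}
\item[(a)] For $i\geq1$, $\V_i$ comes from $M_i$, where it is either $TM_i$ or the complexification of an exceptional foliation.
\item[(b)] $\V_\h$ is spanned by a principal algebra $\h$. For $i\geq1$, $\h$ acts trivially on $M_i$, except that on a factor of type {\rm(E4)} it may act through the circle of Example~\ref{x:4}.
\end{itemize}
Conversely, every such sum is a foliation.
\end{theorem}

\begin{theorem}\label{t:3}
If $M$ is Riemannian, every foliation of a connected open subset extends to $M$, and Theorem \ref{t:2} holds without complexification. The principal algebras are the subalgebras of direct sums of the following algebras, acting on distinct factors$:$
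\begin{itemize}
\item[(a)] the translations of the Euclidean factor$;$
\item[(b)] the left or the right invariant fields of a compact simple group$;$
\item[(c)] a Hopf algebra $\mf u(1)$ or $\mf{sp}(1)$ of Killing fields on a sphere$;$
\item[(d)] the algebra $\mf u(1)$ of Example \ref{x:4} on $SU(2n)/Sp(n)$.
\end{itemize}
\end{theorem}

The next corollary removes the assumption that the fibres are complex or quaternionic from the results of \cite{bad,bad2}.

\begin{corollary}\label{t:4}
No open subset of a quaternionic pseudo-hyperbolic space or of a Cayley pseudo-hyperbolic plane has a nontrivial foliation. If an open subset of $\C H^n_s$ has one, then $n$ is odd and the leaves are complex curves.
\end{corollary}

The content of these theorems is the completeness of the lists; we claim no novelty for the examples. For indefinite spaces with reducible complexification we do not list the principal algebras, whose components may be null Killing fields.

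The proof regards O'Neill's integrability tensor as a linear map $\rho$ on the Killing algebra of a leaf. Apart from principal foliations and two octonionic cases, $\rho$ turns out to be a representation. It then produces a Hermitian symmetric pair, and Cartan's list finishes the argument. The identity \eqref{e:1} below and the use of Clifford modules go back to Ranjan \cite{ran,ranj}. Splitting off the flat factor of the leaves, and using the weights of the integrability tensor, are ideas found in \cite{spe}.

\section{Preliminaries and examples}

Let $\V$ and $\Ho$ be the vertical and horizontal distributions of a foliation. We write $Z=Z^v+Z^h$ and $PZ=Z^v$. For horizontal $X,Y$ and vertical $V$, put $A_XY=(\na_XY)^v$ and $A_XV=(\na_XV)^h$. A horizontal field is \emph{basic} if it projects to the local base. Put $\kappa(X,Y)=\ip{R(X,Y)Y,X}$. We use the following facts \cite[Chapter 9]{bes}, whose proofs do not depend on the signature.
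\begin{itemize}
\item[(O1)] $A_XY=-A_YX$ and $\ip{A_XV,Y}=-\ip{A_XY,V}$. If $X$ is basic, then $\na_VX=A_XV$.
\item[(O2)] For basic $X,Y$, the field $A_XY=\frac12[X,Y]^v$ is Killing on each leaf. The functions $\ip{X,Y}$ and $\kappa'(X,Y)=\kappa(X,Y)+3\ip{A_XY,A_XY}$ are constant on each leaf.
\item[(O3)] For small basic $X$, the map $\exp\circ X$ sends leaves isometrically to leaves. Thus basic fields are Jacobi fields along vertical geodesics. Also, the Jacobi field along $\exp(tX)$ with initial value $V$ and initial derivative $A_XV$ is vertical.
\end{itemize}
By (O1),
\begin{equation}\label{e:P}
(\na_YP)(Z,Z)=-2\ip{A_{Z^h}Z^v,Y}.
\end{equation}
So $P$ is a Killing tensor: $(\na_ZP)(Z,Z)=0$. Conversely, if the projection onto a nondegenerate integrable distribution is Killing, polarization shows that it defines a foliation in our sense.

The Killing equation is of finite type. On a symmetric space its germs of solutions therefore form a finite-dimensional space, are analytic, and extend globally. In particular a foliation extends to a holomorphic one near a real point of the complexification, and (O1)--(O3) persist. \emph{Unless stated otherwise, all spaces and Lie algebras are from now on complexified.} By analyticity it suffices to identify a foliation near one generic point, so we shrink its domain freely.

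The next lemma is the local form of the uniqueness theorem in \cite{esc,bad,mt}.

\begin{lemma}\label{l:uniq}
A foliation is determined by $\V$ and $A$ at one point.
\end{lemma}
\begin{proof}
These data determine the leaf $F$ through the point. They determine the basic fields $X$ along $F$, as Jacobi fields. The nearby leaves are the sets $\exp X(F)$.
\end{proof}

For symmetric spaces we refer to \cite{hel,kr}. The transvection algebra $\g$ of $M$ is reductive; let $G$ be its group. The symmetry at $x$ gives an involution $\theta=\theta_x$ and a decomposition $\g=\kk\oplus\p$, where $\p=T_xM$ contains the centre. The space is \emph{irreducible} if $\g$ is simple, or is the sum of two simple ideals exchanged by $\theta$ (\emph{group type}). The metric extends to an invariant form on $\g$, which is a multiple of the Killing form on each irreducible factor. So there is a representation $\lambda$ of $\g$ such that this form is a linear combination of the trace forms of summands of $\lambda$.

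At $x$, the Killing field $\xi^*$ of $\xi\in\g$ satisfies
$$\xi^*=\xi_\p,\qquad \na_Z\xi^*=[\xi_\kk,Z].$$
We have $R(X,Y)=-\ad[X,Y]$, and parallel transport along $\exp(tZ)x$ is $e^{t\ad Z}$. Commuting semisimple elements of $\p$ lie in a common Cartan subspace, and semisimple elements are dense in $\p$.

\begin{lemma}\label{l:flat}
If $Y,Z$ lie in a Cartan subspace $\mf a\subset\p$, then $(\na_YP)(Z,Z)=0$.
\end{lemma}
\begin{proof}
The restriction of $P$ to the flat $\exp(\mf a)x$ is a Killing tensor of a flat space, so its coefficients are polynomials. If $\g$ is semisimple, $\mf a$ acts diagonalizably on the finite-dimensional $\g$-module of Killing tensors. It acts nilpotently on their restrictions to the flat, hence trivially. If $M$ is Riemannian, the global extension of $P$ is an orthogonal projection. It is bounded, hence constant on real flats, and the identity extends holomorphically.
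\end{proof}

\begin{lemma}\label{l:split}
The distribution $\V$ is an orthogonal sum of foliations, of which at most one has flat leaves, while the others have irreducible semisimple leaves. The leaves of $\V$ are the local products of these. At each point, different summands commute in $\g$.
\end{lemma}
\begin{proof}
Let $\mf s\oplus\mf r$ be a $\theta$-stable Levi decomposition of $\f=\V_x+[\V_x,\V_x]$. The ideal $[\f,\mf r]$ is orthogonal to $\f$ for every trace form. Since $\V_x$ is nondegenerate, this ideal lies in $\kk$. It therefore commutes with $\V_x$ and is central in $\f$. Hence $[\mf s,\mf r]=0$, and $\mf r\cap\p$ is flat. Splitting $\mf s$ into minimal $\theta$-stable ideals gives an orthogonal decomposition of $\V_x$ into commuting pieces, determined by the curvature tensor of the leaf.

That tensor is parallel for the connection $P\na$ on $\V$, because $\na R=0$ and $R(\V,\V)\V\subset\V$. So the pieces are parallel subbundles for $P\na$. Each is then totally geodesic, and its projection satisfies \eqref{e:P} with $Z^v$ replaced by the corresponding component. Thus its projection is Killing.
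\end{proof}

We now describe the examples, in their compact forms.

\begin{exmp}\label{x:1}
The Hopf fibrations with fibres $S^1$ and $S^3$ are principal, and (E1) is the octonionic Hopf fibration. There are no other nonzero principal algebras $\h$ on a complexified sphere. Indeed, an orthonormal basis of $\h$ consists of anticommuting skew matrices $\xi_i$ with $\xi_i^2=-1$. If $\dim\h>1$, we may take $\xi_3=\xi_1\xi_2=\frac12[\xi_1,\xi_2]$. A fourth element would both commute and anticommute with $\xi_3$. So $\h$ is given by an orthogonal complex or quaternionic structure.
\end{exmp}

\begin{exmp}
The map (E2) sends a complex line in $\mathbb H^n$ to its quaternionic span.
\end{exmp}

\begin{exmp}
View $SO(2n)/U(n)$ as a space of orthogonal complex structures $J$ on $\R^{2n}$, and fix a unit vector $e$. Then (E3) is $J\mapsto Je$, with fibres $SO(2n-2)/U(n-1)$. The same formula gives real forms on $SO(2p,2q)/U(p,q)$ and $SO(n,n)/GL(n,\R)$.
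\end{exmp}

\begin{exmp}\label{x:4}
View $SU(2n)/Sp(n)$ as an orbit of quaternionic structures $j$ on $\C^{2n}$, and fix a unit vector $e$. Then (E4) is $j\mapsto je\in e^\perp$, with fibres $SU(2n-2)/Sp(n-1)$. The map in Theorem \ref{t:1}(d) is $j\mapsto\C je$. Kerin and Shankar \cite{ks} check that these maps and (E3) are Riemannian submersions. Their fibres are orbits of $\theta$-stable subgroups, hence totally geodesic.

The subgroup $SU(2n-1)$ fixing $e$ is transitive, so the circle centralizing it is principal. This gives Theorem \ref{t:1}(c). The circle preserves (E4), and its orbits are orthogonal to the fibres. Together they generate the fibres of (d).
\end{exmp}

\begin{exmp}
On pairs of unit octonions, (E5) is $(x,y)\mapsto\bar xy$. Its fibres $\{(x,xa)\}$ are graphs of isometries. Scale the two round metrics by $a_1$ and $a_2$, with $a_1+a_2\neq0$. The horizontal part of $(0,x\dot a)$ has square length $a_1a_2|\dot a|^2/(a_1+a_2)$. This is independent of $x$, so the fibres form a foliation.
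\end{exmp}

\section{Proof of the main results}

By Lemma \ref{l:split}, we may treat flat leaves and irreducible leaves separately.

\begin{proposition}\label{p:flat}
A foliation with flat leaves is principal.
\end{proposition}
\begin{proof}
Let $p$ be a coefficient of the characteristic polynomial of $\lambda(Z)$, regarded as a parallel polynomial on $TM$. If $Z$ lies in a Cartan subspace, so does $\operatorname{grad}p(Z)$. By Lemma \ref{l:flat}, \eqref{e:P} and density, $A_XV$ is orthogonal to $\operatorname{grad}p(V+tX)$ for $t\neq0$, hence also for $t=0$. Thus $p|_\V$ is parallel for $P\na$.

The algebra generated by $\V_x$ is solvable. By Lie's theorem, the eigenvalues of $\lambda(V)$ are linear forms in $V\in\V_x$. They span $\V_x^*$, since the metric is a combination of their squares. The connected holonomy group of $P\na$ permutes these finitely many forms, so it is trivial. The parallel sections of $\V$ commute and have constant scalar products. They are Killing fields by (O1).
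\end{proof}

Until the end of Proposition \ref{p:III}, the leaves are irreducible and semisimple. For a leaf $F$, the algebra $\f=\V_x+[\V_x,\V_x]$ does not depend on $x\in F$, and it is the full Killing algebra of $F$. Let $\z$ be its centralizer in $\g$. There is an orthogonal $\theta$-stable decomposition
$$\g=\f\oplus\z\oplus\m,$$
where the $\f$-module $\m$ has no invariants. The space $\z_\p=\z\cap\p$ is independent of $x\in F$ and gives parallel normal fields along $F$.

Let $N$ be the space of basic fields along $F$. We identify it with $\Ho_x$ when $x$ is fixed. By (O2), $A_XY\in\f$ for $X,Y\in N$. Define linear maps $\rho:\f\to\mf{so}(N)$ and $\Omega:\Lambda^2\f\to\mf{so}(N)$ by
$$\ip{\rho(\xi)X,Y}=\ip{A_XY,\xi},\qquad \Omega(\xi,\eta)=[\rho(\xi),\rho(\eta)]-\rho([\xi,\eta]).$$
Then $\na_VX=-\rho(V)X$ for every $x\in F$ and every $V\in\V_x\subset\f$.

Semisimple subalgebras are rigid \cite{ric}, so the algebras $\f_y$ of nearby leaves are conjugate. This gives a holomorphic map $\phi:y\mapsto\f_y$ into the orbit $G\cdot\f$, whose tangent space at $\f$ is $\m$. It is constant on leaves.

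\begin{lemma}\label{l:basic}
Each $X\in N$ is the restriction of the Killing field of a unique element of $\m\oplus\z_\p$, whose component in $\m$ is $d\phi(X)$. If $V\in\V_x$ is semisimple, so is $\rho(V)$.
\end{lemma}
\begin{proof}
Put $b=d\phi(X)$. For $x\in F$, the subalgebras $e^{-t\ad X(x)}\f_{\exp(tX(x))x}$ are $\theta_x$-stable. So the velocity $b-X(x)_\m$ of this curve is fixed by $\theta_x$. Hence $X-b^*$ takes values in $\z_\p$. Being a Jacobi field, it is an affine function along every geodesic of $F$. Since $F$ has no parallel vector fields, it is constant.

The elements of $\m\oplus\z_\p$ whose fields vanish on $F$ form a submodule contained in $\kk$. Then $\V_x$, and so $\f$, acts trivially on it, and it is zero. Finally, if $X=\xi^*|_F$, then in a parallel frame along $\exp(tV)x$ we have $e^{-t\rho(V)}X=(e^{-t\ad V}\xi)_\p$. For semisimple $V$ this is a sum of pure exponentials.
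\end{proof}

\begin{lemma}\label{l:id}
Let $x\in F$, let $U,V\in\V_x$, and let $(V_i)$ be an orthonormal basis of $\V_x$. On $N=\Ho_x$ we have
\begin{gather}
\rho(V)^2=(\ad V)^2,\label{e:1}\\
\ad[U,V]=\rho([U,V])-\Omega(U,V),\label{e:2}\\
\rho(U)\Omega(U,V)=-\Omega(U,V)\rho(U)=\Omega(U,[U,V]),\label{e:3}\\
6\sum_i\ip{\Omega(U,V_i)X,Y}\ip{\rho(V_i)X,Y}
=-\frac d{dt}\Big|_{0}\kappa'(e^{t\rho(U)}X,e^{t\rho(U)}Y).\label{e:4}
\end{gather}
\end{lemma}
\begin{proof}
Formula \eqref{e:1} is the Jacobi equation for basic fields. In the basic frame, the normal connection of $F$ has connection form $-\rho$. For $\xi\in\f$ we have $\ip{\na_U\xi^*,V}=\ip{\xi,[U,V]}$, so its curvature is $-2\rho([U,V])+[\rho(U),\rho(V)]$. This equals $-\ad[U,V]$, which proves \eqref{e:2}.

Along $\exp(tW)x$, with $W\in\V_x$, the parallel normal fields are $e^{t\rho(W)}X$. A parallel field $T$ of endomorphisms therefore satisfies $\dot T=[\rho(W),T]$ in the basic frame. By \eqref{e:1}, this applies to $W=V$ and $T=\rho(e^{t\ad V}U)^2$. It shows that $\Omega(U,V)$ anticommutes with $\rho(U)$. By \eqref{e:2}, it also applies to $W=U$ and $T=\rho([U,V_t])-\Omega(U,V_t)$, where $V_t=e^{t\ad U}V$. This gives $[\rho(U),\Omega(U,V)]=2\Omega(U,[U,V])$, and \eqref{e:3} follows.

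Finally, let $X_t=e^{t\rho(U)}X$ and $Y_t=e^{t\rho(U)}Y$. Since $R$ is parallel, (O2) gives
$$\kappa'(X_t,Y_t)=\kappa(X,Y)+3\sum_i\ip{\rho(e^{t\ad U}V_i)X_t,Y_t}^2 .$$
Differentiating gives \eqref{e:4}.
\end{proof}

We apply these identities to a highest root. Choose $x\in F$, a Cartan subspace of $\V_x$, and an order on the restricted roots of $(\f,\theta)$. Let $\alpha$ be the highest restricted root, $\f_\alpha$ its root space, $m=\dim\f_\alpha$, and $H$ half its coroot. Then $\alpha(H)=1$, and every other positive restricted root takes the value $0$ or $1/2$ on $H$. The value $1/2$ occurs unless $F$ has constant curvature, in which case $\dim F=m+1$. For group type, $m=2$.

The form $\ip{E,\theta E'}$ is nondegenerate on $\f_\alpha$; let $(E_j)$ be an orthonormal basis. If $E$ is not null, then $E,H,\theta E$ span an $\mf{sl}_2$. The brackets of the elements $E+\theta E$ span an algebra $\kk_0$, which commutes with $H$ and acts on $\f_\alpha$ as $\mf{so}_m$. This is the algebraic form of Helgason's sphere \cite[VII.11]{hel}.

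By Lemma \ref{l:basic} and \eqref{e:1}, $D=\rho(H)$ is diagonalizable, with eigenvalues in $\frac12\mathbb Z$. Its eigenspaces $N^a$ and $N^{-a}$ are dual. For $E\in\f_\alpha$ put
$$\delta_E=\Omega(H,E),\qquad\tau_E=\rho(E)-\delta_E.$$
At $\exp(sH)x$, the vectors $H$ and $e^sE-e^{-s}\theta E$ are vertical. The coefficient of $e^s$ in \eqref{e:3} gives $D\delta_E=-\delta_ED=\delta_E$, whence $[D,\tau_E]=\tau_E$. Thus
\begin{equation}\label{e:deg}
\delta_EN^{-1}\subset N^1,\qquad\delta_EN^a=0\ \ (a\neq-1),\qquad\tau_EN^a\subset N^{a+1}.
\end{equation}
Now take $U=H$ in \eqref{e:4} at $\exp(sH)x$. The right side is independent of $s$. The coefficient of $e^{2s}$ on the left gives
\begin{equation}\label{e:key}
\sum_j\ip{\delta_{E_j}X,Y}\ip{\rho(E_j)X,Y}=0\qquad(X,Y\in N).
\end{equation}

\begin{proposition}\label{p:tri}
Every leaf $F$ satisfies one of the following$:$
\begin{itemize}
\item[(I)] $\rho$ vanishes on a nonzero ideal of $\f$.
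\item[(II)] $F$ has constant curvature and dimension $r\geq4$, $\m\neq0$, and the eigenvalues of $\ad H$ on $\g$ are $0,\pm1$.
\item[(III)] {\rm(I)} fails, and $\Omega(\V_x,\V_x)=0$ for all $x\in F$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose first that $\delta=0$ for all the choices made above. Then $\Omega$ vanishes on the submodule $L\subset\Lambda^2\f$ generated by $H\wedge\f_\alpha$. If $F$ has constant curvature, $L$ contains $H\wedge\f_{\pm\alpha}$ and its conjugates, hence every $\Lambda^2\V_x$.

If not, we show that $L=\Lambda^2\f$. By Kostant \cite{kos}, the kernel of the bracket $\Lambda^2\f\to\f$ is generated by vectors $E'\wedge E$ of the following kind. The vector $E$ is the highest root vector of a simple ideal. The vector $E'$ is either the highest root vector of another simple ideal, or a root vector whose root is that of $E$ minus a simple root. Use an order compatible with that of the restricted roots. Then $E\in\f_\alpha$. Since $\alpha$ is not a simple restricted root, every simple root is at most $1/2$ on $H$. So $[H,E']\neq0$, and applying $E'$ to $H\wedge E$ gives $E'\wedge E\in L$. The bracket also maps $L$ onto $\f$, which proves the claim. In both cases (I) or (III) holds.

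Suppose now that $\delta\neq0$ for generic choices. Then $m\neq1$ by \eqref{e:key}, because $\rho(E)=0$ implies $\delta_E=0$.

Let $m=2$, and let $E,E'$ be a null basis of $\f_\alpha$. Then \eqref{e:key} is the polynomial identity
$$\ip{\delta_EX,Y}\ip{\rho(E')X,Y}+\ip{\delta_{E'}X,Y}\ip{\rho(E)X,Y}=0.$$
Restricting to $X,Y\in N^{-1}$ shows that $\delta_E$ or $\delta_{E'}$ vanishes, say $\delta_E$. The identity then gives $\rho(E)=0$. This applies to generic conjugates of the pair $E,E'$. So $\rho$ kills all conjugates of one of them, and (I) holds.

Let $m\geq3$. Choose $X_0,Y_0\in N^{-1}$ with $d=\sum_j\ip{\delta_{E_j}X_0,Y_0}E_j\neq0$. Suppose that $D$ has an eigenvalue outside $\{0,\pm1\}$, and let $a>0$ be the largest such eigenvalue. For $X\in N^{-a}$ and $Y\in N^{a-1}$, insert $X_0+sX$ and $Y_0+tY$ in \eqref{e:key}. The coefficient of $st$ is $\ip{\rho(d)X,Y}$. Hence $\tau_dN^{-a}=0$.

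By \eqref{e:2} with $U=H$ and $V=E-\theta E$,
$$\ad(E+\theta E)=\tau_E+\big(\rho(\theta E)-\Omega(-H,\theta E)\big)\quad\text{on }N.$$
The last term lowers eigenvalues by one, by \eqref{e:deg} for $-H$. As $N^{-a-1}=0$, the element $d+\theta d$ annihilates $N^{-a}$. Moreover, elements of $\kk_0$ shift eigenvalues by $0$ or $\pm2$ and commute with $D^2$. Since $a\neq1$, they preserve $N^{-a}$. But $\f_\alpha$ is irreducible under $\kk_0$, so every $E+\theta E$ annihilates $N^{-a}$.

Write a nonzero $X\in N^{-a}$ as $u-\theta u$, with $[H,u]=au$. The component of weight $a-1$ in $[E+\theta E,X]$ is $[\theta E,u]$. For non-null $E$ this is nonzero by the representation theory of $\mf{sl}_2$, a contradiction.

So $\ad H$ has only the eigenvalues $0,\pm1$ on $\m$. The algebra $\f$ is simple, as $m\geq3$, and it acts faithfully on $\m$, as $N^{-1}\neq0$. Hence $\ad H$ has integral eigenvalues on $\f$. Thus $F$ has constant curvature and (II) holds.
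\end{proof}

By analyticity, we may assume that the same alternative holds for all leaves.

\begin{proposition}\label{p:I}
In case {\rm(I)}, the foliation is tangent to a factor of $M$ or is principal.
\end{proposition}
\begin{proof}
If $\rho=0$, then $P$ is parallel and $\V$ is the tangent distribution of a factor. Otherwise $\f=\mf s_1\oplus\mf s_2$ is of group type, with $\rho(\mf s_1)=0$, so $A_XY\in\mf s_2$. The Killing algebras of the leaves form a bundle over the local base. Brackets with basic fields define a connection on it, whose curvature is the bracket with $2A_XY$. The subbundle $\mf s_1$ is therefore parallel and flat.

Its parallel sections are Killing on the leaves and commute with basic fields, so they are Killing on $M$. On each leaf they are the left or the right invariant fields of a group. Hence they form a principal algebra spanning $\V$.
\end{proof}

\begin{proposition}\label{p:II}
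In case {\rm(II)}, the foliation comes from a factor of $M$ on which it is {\rm(E1)} or {\rm(E5)}.
\end{proposition}
\begin{proof}
Let $M_1,\dots,M_s$ be the irreducible factors to which the simple algebra $\f$ projects nontrivially. The projection $\V\to\V_i\subset TM_i$ multiplies the metric by a constant $c_i\neq0$. By Lemma \ref{l:flat} and density, the block $P_{ij}:TM_j\to TM_i$ of $P$ depends only on the coordinates $x_i,x_j$. (Compare \cite{mn} for Killing tensors on products.) We may thus discard the other factors.

\smallskip
\emph{Step 1: the case $s\geq2$.} The tensor $P_{ii}/c_i$ is the projection onto $\V_i$ and is Killing on $M_i$. So $\V_i$ is a foliation of $M_i$, whose leaves are the projected leaves. The map $\varphi_{ij}=P_{ij}/c_j:\V_j\to\V_i$ is the homothety that relates the components of a vertical vector.

Fix $j\neq i$ and $x_j$. For $Z\in\V_j$, the Killing equation for $P$ shows that $\varphi_{ij}Z$ is a Killing field on $M_i$. These fields form a space $\mf c$ which spans $\V_i$ and has constant scalar products. On a leaf they give $r$ anticommuting complex structures on $\C^{r+1}$. So $2^{\lfloor r/2\rfloor}$ divides $r+1$. Hence $r=7$, and $\mf c$ acts irreducibly on $\C^8$.

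Vertical Killing fields commute with basic fields, hence with the fields $A_XY$ of $\V_i$. By Schur's lemma the latter vanish. Since $M_i$ is irreducible, $\V_i=TM_i$ and $M_i$ is a $7$-sphere.

Suppose that $s\geq3$, and fix $x_3$. The Killing fields $\varphi_{13}Z+\varphi_{23}Z$ on $M_1\times M_2$ span the graph of $\varphi_{12}$, which is an integrable distribution. A bracket $\xi_1+\xi_2$ of two of them therefore satisfies $\xi_1(x_1)=\varphi_{12}(x_1,x_2)\xi_2(x_2)$. Fixing $x_2$ shows that $\xi_1\in\mf c$. So $\mf c$ is a principal algebra of dimension $7$, contrary to Example \ref{x:1}.

Thus $s=2$. Identify $\V$ and $\Ho$ with $TM_1$ by projection, and use the metric of curvature one on $M_1$. Then \eqref{e:1} reads
$$\rho(V)^2X=-\ip{V,V}X+\ip{V,X}V.$$
As $\rho(V)$ is skew, it follows that $\rho(V)V=0$. So $\rho$ is a vector cross product on $\C^7$, which is unique up to $O(7,\C)$. By Lemma \ref{l:uniq}, the foliation is (E5).

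\smallskip
\emph{Step 2: if $s=1$, then $M$ has constant curvature.} Let $\g^{-1},\g^0,\g^1$ be the eigenspaces of $\ad H$, and let $G^0$ be the connected group of $\g^0$. The map $u\mapsto u_\p$ identifies $\m\cap\g^1$ with $N^1\oplus N^{-1}$. Accordingly we write
$$\g^1=\f_\alpha\oplus Q^+\oplus Q^-.$$
The spaces $Q^\pm$ are nonzero and isotropic for the nondegenerate quadratic form $\beta(u)=\ip{u,\theta u}$. We claim that
\begin{equation}\label{e:orb}
\beta\text{ vanishes on }\Ad(G^0)Q^+\text{ and on }\Ad(G^0)Q^-.
\end{equation}

For $Z\in N^0$ we have $[Z,H]=0$ and $A_ZH=0$. By (O3), $H^*$ remains vertical along $\exp(tZ)x$, and hence at all nearby $y\in G^0x$. For $\xi\in\g$, consider the square length of the horizontal part of $\exp(t\xi)_*H^*(y)$. Lemma \ref{l:flat}, applied to $\exp(t\xi)^*P$, shows that it is independent of $y\in G^0x$. Its coefficient of $t^2$ is $\ip{\Lambda\xi,\Lambda\xi}$, where
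$$\Lambda\xi=[\xi_\kk,H]^h+D\xi_\p^h$$
is computed at $y$. For $u\in\g^1$ and $v\in\g^{-1}$ we find
$$\ip{\Lambda u,\Lambda v}=\ip{(D-1)u_\p^h,(D+1)v_\p^h}=-2\ip{\Pi u,v},$$
where $\Pi$ is the projection of $\g^1$ onto $Q^-$. So $Q^-$ does not depend on $y$. It is isotropic for each form $\ip{u,\theta_yu}$, which proves \eqref{e:orb} for $Q^-$. Replacing $H$ by $-H$ and applying $\theta$ proves it for $Q^+$.

Suppose that $\g=\g_1\oplus\g_2$ is of group type. Each $\g_i^1$ is irreducible under $\g_i^0$, so \eqref{e:orb} forces each of $Q^\pm$ to lie in one ideal. They are orthogonal to $\f_{-\alpha}$, which projects injectively to both ideals. So $\dim Q^\pm\leq\frac12\dim\g^1-(r-1)$. This contradicts $\dim\g^1=r-1+\dim Q^++\dim Q^-$.

Hence $\g$ is simple. Choose $e\in\f_\alpha$ and $e'\in\f_{-\alpha}$ with $[e,e']=H$. We use the following standard facts \cite{koe,fk}. The product $uv=[[u,e'],v]$ makes $\g^1$ a simple Jordan algebra with unit $e$, and its trace form is proportional to $\ip{uv,e'}$. The $G^0$-orbits are the sets of elements of a given rank. Their closures are nested, and rank is subadditive. The subalgebra $\f_\alpha$ is simple of rank two, and its orthogonal complement is $Q^+\oplus Q^-$.

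Elements of rank one span $\g^1$. So a nonzero quadratic form cannot vanish on all elements of rank at most two. By \eqref{e:orb}, elements of $Q^\pm$ have rank at most one, and those of $Q^+\oplus Q^-$ have rank at most two.

Write $e=e_1+e_2$ with $e_i$ primitive idempotents of $\f_\alpha$. They are conjugate, so they have the same rank $k$ in $\g^1$. If $k\geq2$, choose an element of rank $k$ and trace zero in the Peirce $1$-space of each $e_i$. Their sum is orthogonal to $\f_\alpha$ and has rank $2k>2$, which is impossible.

So $\g^1$ has rank two, and $\g^0$ is the conformal algebra of its determinant form. By \eqref{e:orb}, $\beta$ is a multiple of that form. Elements of $\g^0\cap\p$ act symmetrically for $\beta$, hence as scalars. Thus $\g^0\cap\p=\C H$. So $M$ has rank one and a single positive root, that is, constant curvature.

\smallskip
\emph{Step 3: constant curvature.} Normalize $\ip{H,H}=1$. Then $\rho(V)^2=\ip{V,V}$, and $N=N^1\oplus N^{-1}$ is a Clifford module, of dimension $2k$ say. Let $\V'=\V_x\cap H^\perp$. By \eqref{e:key}, $A_XY$ is a null vector of $\V'$ for all $X,Y\in N^{-1}$.

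Fix $X\neq0$ in $N^{-1}$, and let $I=A_XN^{-1}$, an isotropic subspace of $\V'$. A vector $W\in\V'$ is orthogonal to $I$ exactly when $\rho(W)X=0$, and such a $W$ is null. Hence $I=I^\perp$, and $r=2l+1$ with $l=\dim I$. Also $\rho(A_XY)X=0$ for all $X,Y\in N^{-1}$. By skew-symmetry and polarization,
$$\rho(A_XY)Z=-\rho(A_XZ)Y\qquad(X,Y,Z\in N^{-1}).$$

Take $W=A_XY\neq0$. The kernel of $\rho(W)$ in $N^{-1}$ contains $Y$ and the kernel of $A_X|_{N^{-1}}$, so it has dimension at least $k-l+1$. On the other hand, the kernel of the null vector $W$ in the Clifford module $N$ has dimension $k$. A unit vector of $\V'\cap W^\perp$ exchanges its parts in $N^1$ and $N^{-1}$. Hence $k-l+1\leq k/2$. We also have $k\geq l+1$, because $A_XX=0$, and $2^l$ divides $2k$.

These conditions force $l=3$ and $k=4$. An orthogonal Clifford module of dimension $8$ over $\C^7$ is unique up to $O(7,\C)\times O(8,\C)$. By Lemma \ref{l:uniq}, the foliation is (E1).
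\end{proof}

The next lemma serves both for case (III) and for Killing fields of constant length.

\begin{lemma}\label{l:alg}
Let $\g=\q\oplus\bb\oplus\theta\bb$ be an orthogonal decomposition, where $\q$ is a $\theta$-stable subalgebra and $\bb\neq0$. Assume that
$$\q\cap\p\neq0,\qquad[\q\cap\p,\bb]\subset\bb,\qquad[\bb,\bb]\subset\q\oplus\bb.$$
Let $\bb'$ be the projection of $[\bb,\bb]$ to $\bb$.
\begin{itemize}
\item[(a)] We have $[\bb,\theta\bb]\subset\q$ and $[\bb',\theta\bb]=0$. If $\bb'=0$, then $(\g,\q)$ is a symmetric pair.
\item[(b)] Let $\g$ be simple and $\bb'=0$, and let $\q_1$ be the subalgebra generated by $\q\cap\p$. Then $(\g,\kk,\q_1)$ is one of the following$:$
\begin{itemize}
\item[(1)] $(\mf{so}_{2n},\mf{so}_{2n-1},\C)$, $n\geq3;$
\item[(2)] $(\mf{sl}_{2n},\mf{gl}_{2n-1},\mf{sl}_2)$, $n\geq2;$
\item[(3)] $(\mf{so}_{2n},\mf{gl}_n,\mf{so}_{2n-2})$, $n\geq4;$
\item[(4)] $(\mf{sl}_{2n},\mf{sp}_{2n},\mf{gl}_{2n-2})$, $n\geq3$.
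\end{itemize}
In each of {\rm(2)--(4)}, $(\g,\theta,\q,\bb)$ is unique up to isomorphism.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Put $\m=\bb\oplus\theta\bb$. Invariance of the form gives $[\bb,\theta\bb]\perp\m$. By the Jacobi identity, $[[\bb,\bb],\theta\bb]\subset[\q,\bb]\subset\m$. Its component in $\q$, which is $[\bb',\theta\bb]$, therefore vanishes. If $\bb'=0$, then $[\m,\m]\subset\q$.

(b) The reductive algebra $\q$ is a sum of ideals $\q_1\oplus\q_2$ with $\q_2\subset\kk$, and $\q_1$ preserves $\bb$. An irreducible $\q$-submodule of $\m$ is a tensor product $W_1\otimes W_2$. If it is $\theta$-stable, then $\theta$ acts on the first factor only, since it commutes with $\q_2$. So $\theta$ preserves all its $\q_1$-submodules, and it meets $\bb$ trivially.

In particular $\m$ is reducible, so $(\g,\q)$ is of Hermitian type. The centre of $\q$ is a line $\C\zeta$, and $\m=\m^+\oplus\m^-$ is a sum of dual irreducible modules. By Cartan's list, $\m^+$ is $\C^a\otimes\C^b$, $S^2\C^a$, $\Lambda^2\C^a$, the vector module of $\mf{so}_a$, the half-spin module of $\mf{so}_{10}$, or the $27$-dimensional module of $\mf e_6$. Suppose that $\m^+$ is self-dual over a nonzero ideal $\mf i\subset[\q,\q]$. In view of the low-dimensional isomorphisms, there are two possibilities:
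\begin{itemize}
\item[(A)] $\g=\mf{so}_{a+2}$, $\q=\mf{so}_a\oplus\mf{so}_2$ and $\mf i=\mf{so}_a$, with $a\geq3$;
\item[(B)] $\g=\mf{sl}_{a+2}$, $\q=\mf{sl}_2\oplus\mf{gl}_a$ and $\mf i=\mf{sl}_2$.
\end{itemize}

Suppose that $\theta\zeta=-\zeta$. Then $\zeta$ preserves the nondegenerate space $\bb$, so $\bb\cap\m^\pm$ has half the dimension of $\m^\pm$. Hence $\q_2\neq0$. Since $\theta:\m^+\to\m^-$ is $\q_2$-linear, we can take $\mf i=\q_2$.

In (A), $a$ is even and $\q\cap\p=\C\zeta$, which gives (1). In (B), $\theta$ fixes $\mf{sl}_2$ and negates $\zeta$. It is therefore outer, and defined by a symplectic form for which $\C^2\perp\C^a$. Here $a\geq4$, since $\mf{sl}_a\subset\q_1$. This is (4). The space $\bb$ is given by a line in $\C^2$ and a line in its dual with nonzero pairing, and $SL_2$ is transitive on such pairs.

Suppose that $\theta\zeta=\zeta$. Then $\m^\pm$ are $\theta$-stable and meet $\bb$ trivially. So $\bb$ is the graph of a $\q_1$-isomorphism $\m^+\to\m^-$, and we can take $\mf i=\q_1$.

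In (A), $\m=\C^a\otimes\C^2$, $\bb=\C^a\otimes e$ with $e$ non-null, and $\theta=\Ad(j_1\oplus j_2)$ with $j_1\in O(a,\C)$ and $j_2\in SO(2,\C)$. From $j_2e\perp e$ we get $j_2^2=-1$, and then $j_1^2=-1$. The value $a=4$ is excluded, since $\theta$ would fix an ideal of $\q_1$. This is (3), and the data are unique up to $O(a,\C)\times O(2,\C)$.

In (B), $\theta$ acts on $\m^+=\C^2\otimes\C^a$ by a reflection of $\C^2$, so $\kk=\mf{gl}_{a+1}$. The space $\bb$ is the graph of a bilinear form $\varepsilon\otimes\gamma$, with $\varepsilon$ the area form of $\C^2$, and $\theta\bb$ is the graph of its negative. Orthogonality says that $\varepsilon\otimes\gamma$ is symmetric. So $\gamma$ is symplectic, and unique up to $GL_a$. This is (2).
\end{proof}

\begin{proposition}\label{p:III}
In case {\rm(III)}, the foliation comes from an irreducible factor of $M$ on which it is {\rm(E2)}, {\rm(E3)} or {\rm(E4)}.
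\end{proposition}
\begin{proof}
\emph{Step 1: the module $\bb$.} Regard $N$ as a subspace of $\m\oplus\z_\p$, by Lemma \ref{l:basic}. For $\xi\in\f$ and $b\in N$, formula \eqref{e:2} gives, at every point of $F$,
$$[\xi,b]_\p=[\xi_\p,b_\kk]+[\xi_\kk,b_\p]=(\rho(\xi)b)_\p .$$
So $N$ is a submodule, on which $\f$ acts by $\rho$. Hence $N=\bb\oplus\z_\p$, where $\bb\subset\m$ is the image of $d\phi$. Since (I) fails, $\f$ acts faithfully on $\bb$.

For $V\in\V_x$, the operator $\ad V$ on $\bb$ is skew for $\ip{b,b'}$ and for $\ip{b_\p,b'_\p}$, hence for $\ip{b,\theta b'}$. It is also symmetric for the last form, because $\theta V=-V$. As $[\V_x,\bb]=\bb$, we get $\bb\perp\theta\bb$. The submodule $\bb+\theta\bb$ contains $\m\cap\p$, so $\V_x$ acts trivially on the quotient of $\m$ by it. Therefore $\m=\bb\oplus\theta\bb$.

\smallskip
\emph{Step 2: the hypotheses of Lemma \ref{l:alg} hold for $\q=\f\oplus\z$.} The map $\phi$ has constant rank, with $\ker d\phi=\q\cap\p$. Its image is locally a submanifold $B$ with tangent space $\bb$. So $\q$ and $\bb$ are constant along a fibre of $\phi$, and the Killing fields of $\q$ are tangent to that fibre. Let $Z\in\q\cap\p$. Step 1 at $\exp(tZ)x$ shows that $e^{2t\ad Z}\theta\bb$ is the orthogonal complement of $\bb$ in $\m$. Hence $Z$ preserves $\theta\bb$ and $\bb$.

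Choose a local map $g:B\to G$ with $y=\Ad(g(y))\f$ and $g(\f)=1$, and put $\omega=g^{-1}dg$. The spaces $\bb(y)=\omega_\m(T_yB)$ are $\f$-submodules of $\m$. For $b\in\bb$, let $S_b:\bb\to\m/\bb$ be the second fundamental form of this subbundle for the connection $d+\ad\omega_\q$. It is $\f$-linear, because $d$ and $\ad\omega_\z$ commute with $\f$, while $\ad\omega_\f$ preserves the subbundle. The Maurer--Cartan equation gives
\begin{equation}\label{e:MC}
S_bb'-S_{b'}b=-[b,b']_\m\pmod\bb .
\end{equation}

The right side is $\f$-equivariant. Hence, for each $\xi\in\f$, the map $T(b,b')=S_{[\xi,b]}b'$ is symmetric. It is then $\f$-linear in each variable separately, so
$$\eta\,\eta'\,T(b,b')=T([\eta,b],[\eta',b'])=\eta'\,\eta\,T(b,b')\qquad(\eta,\eta'\in\f).$$
Since $\f=[\f,\f]$ has no invariants in $\m/\bb$, we get $T=0$. As $[\f,\bb]=\bb$, this means $S=0$. By \eqref{e:MC}, $[\bb,\bb]\subset\q\oplus\bb$.

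\smallskip
\emph{Step 3: conclusion.} The projection of $[\theta\bb,\theta\bb]$ to $\q$ is an $\f$-submodule. By faithfulness, no nonzero element of $\f$ is orthogonal to it, so it contains $\f$. Thus $\f\subset\theta\bb+[\theta\bb,\theta\bb]$, and no nonzero element of $\bb$ commutes with $\theta\bb$. By Lemma \ref{l:alg}(a), $\bb'=0$ and $(\g,\q)$ is a symmetric pair. Also $[\bb,\theta\bb]\neq0$, which means that $\q$ does not preserve $\bb$.

Each irreducible factor of $(\g,\q)$ which meets $\m$ contains a simple ideal of $\f$. So there is one such factor, or there are two, exchanged by $\theta$. If there are two, the $\f$-module $\bb$ splits along them. An element $\xi\in\q$ of one factor acts on that factor as $\xi-\theta\xi\in\q\cap\p$ does, so $\q$ preserves $\bb$, a contradiction. If there is one factor and it is of group type, its intersection with $\q$ is $\f$, and we have the same contradiction.

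So $\f\oplus\m$ lies in a $\theta$-stable simple ideal, to which Lemma \ref{l:alg}(b) applies. As $\f$ is a semisimple ideal of $\q_1$, we are in one of the cases (2)--(4), with $\f=[\q_1,\q_1]$. The pair $(\f,\bb)$ determines $\V$ and $A$ at $x$. By Lemma \ref{l:uniq}, each of these cases gives at most one foliation up to isometry.

Finally, (E2), (E3) and (E4) have $\f$ simple and $A\neq0$, and they are not of type (II) by Proposition \ref{p:II}. So they are of type (III), and they realize the cases (2), (3) and (4).
\end{proof}

It remains to list the principal algebras of irreducible spaces. The compact case is due to Wolf \cite{wol}; see \cite{wpx} for related results in indefinite signature.

\begin{proposition}\label{p:prin}
Let $M$ be irreducible and let $\h\neq0$ be principal. Then one of the following holds$:$
\begin{itemize}
\item[(a)] $M$ is of group type and $\h$ lies in one simple ideal of $\g$.
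\item[(b)] $M$ is a sphere and $\h$ is as in Example \ref{x:1}.
\item[(c)] $M=SL_{2n}/Sp_{2n}$, $n\geq3$, and $\h$ is conjugate to the algebra of the circle in Example \ref{x:4}.
\end{itemize}
\end{proposition}
\begin{proof}
The field $\xi^*$ has constant length exactly when $\eta\mapsto\ip{\eta,\theta\eta}$ is constant on $\Ad(G)\xi$. For group type, this forces one of the two components of $\xi$ to vanish, and (a) follows.

Let $\g$ be simple, and let $\xi\in\h$ have nonzero length. Its semisimple part $\eta$ lies in the closure of its orbit, so it has the same constant length. Differentiating once gives $[\eta,\theta\eta]=0$. Differentiating twice along $\p$ gives $\ad\eta\,\ad\theta\eta=0$ on $\p$. Let $\g^{a,b}$ be the joint eigenspaces of $\ad\eta$ and $\ad\theta\eta$. If $\g^{a,b}\neq0$ and $ab\neq0$, then $\g^{a,b}\subset\kk$, so $a=b$. Therefore
$$\q=\sum_a\g^{a,a},\qquad\bb=\sum_{b\neq0}\g^{0,b}$$
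satisfy the hypotheses of Lemma \ref{l:alg}.

For $a\neq0$, the space $[\g^{a,a},\bb']$ lies in $\theta\bb$ by its weights. It is orthogonal to $\theta\bb$, because $[\bb',\theta\bb]=0$. So $\bb'$ commutes with $[\eta,\g]$, which generates $\g$. Hence $\bb'=0$. Since $\eta_\p\neq0$ is central in $\q$, we are in case (1) or (4) of the lemma. Case (1) gives (b).

In case (4), let $\xi\in\h$. Then $\omega((\Lambda^2\xi)\omega^{-1})$ is the same for all symplectic forms $\omega$ on $\C^{2n}$. In an arbitrary basis, take
$$\omega=t\,e^1\wedge e^2+t^{-1}e^3\wedge e^4+e^5\wedge e^6+\cdots.$$
The coefficient of $t^2$ gives $(e^1\wedge e^2)(\xi e_3,\xi e_4)=0$. So $v\wedge\xi v\wedge w\wedge\xi w=0$ for all $v,w$. If $\xi\neq0$, the projective lines spanned by the pairs $v,\xi v$ meet pairwise and are not coplanar, so they have a common point.

Thus $\xi$ is a scalar plus an endomorphism $\xi_0$ of rank at most one. Since $2n>3$, $\xi_0$ depends linearly on $\xi$. The square length of $\xi^*$ is a fixed multiple of $(\tr\xi_0)^2$. Nondegeneracy now gives $\dim\h=1$ and $\tr\xi_0\neq0$, which is (c).
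\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{t:2}]
Decompose $\V$ by Lemma \ref{l:split}. By Propositions \ref{p:flat}, \ref{p:tri}, \ref{p:I}, \ref{p:II} and \ref{p:III}, each summand is principal, or is the tangent distribution of a factor, or is exceptional on a factor. Killing fields tangent to different summands commute, since the leaves are products. So the principal summands add up to a principal foliation $\V_\h$.

Let $\V_i$ be one of the remaining summands, living on $M_i$. The projection to $M_i$ of any other summand commutes with $\V_i$, so it lies in the space $\z_\p$ of $(M_i,\V_i)$. This space is zero for $TM_i$, (E1) and (E5). By Lemma \ref{l:alg}, it is zero for (E2) and (E3), and for (E4) it is a line, tangent to the circle of Example \ref{x:4}. A semisimple summand projects trivially to a line, so the factors $M_i$ are disjoint. A Killing field tangent to the circle orbits is a constant multiple of their generator. This proves (a) and (b).

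Conversely, such a sum is integrable, because $\h$ preserves each $\V_i$. Its projection is a sum of Killing tensors, so it is a foliation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Apply Theorem \ref{t:2}. If $k=1$, we obtain (b), or the sum of (E4) with its circle, which is (d). If $k=0$, Proposition \ref{p:prin} gives (a), (c), or cosets in the complexified group. In the last case, complex conjugation cannot exchange the two simple ideals, for then the nontrivial foliation would be bi-invariant. So the real space $M$ is a group, and its leaves are cosets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
An irreducible Riemannian symmetric space has irreducible complexification. So the decompositions of $M$ and of $\V$ are real. On a summand with irreducible leaves and $\rho\neq0$, formula \eqref{e:1} shows that the leaves are of compact type, since $\rho(V)$ is skew. Hence the algebras constructed in Propositions \ref{p:flat} and \ref{p:I} are real, and the factors carrying exceptional summands are compact.

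At a generic real point of such a factor, we have found a complex linear isometry $g$ which preserves $R$ and carries $(P,A)$ to the data of the compact model. Write $g=k\exp(iS)$, where $k$ is a real isometry preserving $R$ and $S$ is real and skew. Both sets of data are real, so $\bar g^{-1}g=\exp(2iS)$ fixes $(P,A)$. Then so does $\exp(iS)$, and $k$ is a real equivalence. By Lemma \ref{l:uniq} and analyticity, the foliation is the restriction of a global one of the stated form.

A Killing field on a product has constant length exactly when all its components do. Such a component is a translation on the Euclidean factor, and is zero on a factor of noncompact type. On a compact irreducible factor the projection of $\h$ is principal, since the metric is definite, and Proposition \ref{p:prin} lists the possibilities. Conversely, for a definite metric every subalgebra of a principal algebra is principal.
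\end{proof}

\begin{proof}[Proof of Corollary \ref{t:4}]
These spaces are real forms of $\mathbb HP^n$, of the Cayley projective plane and of $\C P^n$. Among them only $\C P^n$ with $n\geq3$ odd occurs in Theorem \ref{t:1}, and only with (E2). The vertical space of (E2) is two-dimensional and invariant under the parallel complex structure, which is unique up to sign. Both properties pass to real forms.
\end{proof}

\end{document}
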